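\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\hgt}{\operatorname{ht}}

\title{Local BRST Cohomology of Non-Lorentzian Yang-Mills Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We compute the local BRST cohomology, with antifields and in every ghost number, of Galilean Yang-Mills theory in $d\geq3$ space dimensions and of electric and magnetic Carrollian Yang-Mills theory in $d\geq2$. For the Galilean theory we prove that the known spacetime symmetries give all local conservation laws, of any order in fields and derivatives. For the Carrollian theories we show that a local, time-dependent change of variables maps the electric sector to the magnetic one. Their conserved charges are arbitrary gauge-invariant functionals of the initial data, together with Chern-Simons charges. In all three theories the only candidate gauge anomalies are those of Adler-Bardeen type.}

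\begin{document}
\maketitle

\section{Introduction}

The quantization of Yang-Mills theory is organized by BRST symmetry \cite{BRS}. Nilpotency of the BRST operator is only the first step, since the physical information lies in its cohomology. On local functionals, ghost number $-1$ classifies conservation laws, ghost number $0$ counterterms and deformations, and ghost number $1$ candidate anomalies \cite{BBH}. This paper determines these groups when Poincar\'e symmetry gives way to Galilean or Carrollian symmetry.

\medskip

We first recall what is known. The action of Galilean electrodynamics was studied in \cite{FHHO}, and its non-abelian version was obtained by null reduction in \cite{BBIKM}. The spacetime symmetries of the non-abelian action were found in \cite{BBIKM,FN} and are listed for general $d$ in \cite{LS}. They include arbitrary time-dependent translations. These works concern geometric transformations and do not exclude higher-derivative or non-linear symmetries. For relativistic Yang-Mills theory such symmetries were classified in \cite{Torre,Poh}, but a reduced theory can have symmetries that its parent lacks. Quantum aspects have recently been studied in \cite{LS,HNU}.

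\medskip

The electric and magnetic Carrollian theories were constructed in \cite{HS,IslamC}. Mart\'in \cite{Martin} has quantized both in the homogeneous temporal gauge. He finds that the electric vertices vanish, and that the magnetic Green functions of elementary fields have no loop corrections.

\medskip

Nilpotent BRST transformations and charges for all three theories were given by Islam \cite{Islam}, who left their cohomology for future work. The general theory of \cite{DVTV,BBH1,BBH} expresses the local cohomology of a Yang-Mills type model in terms of its conserved currents and the on-shell behaviour of its characteristic classes. These data must be found model by model, and to our knowledge they have not been found for the non-Lorentzian theories.

\medskip

We find them here. Theorem \ref{thG} classifies the Galilean conservation laws and gives the cohomology in all ghost numbers. Theorem \ref{thC} proves that the two Carrollian sectors are locally equivalent and gives their cohomology. In low ghost number the result is
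\begin{equation}\label{table}
\begin{array}{c|cccc}
\text{ghost number} & \leq-2 & -1 & 0 & 1\\ \hline
\text{Galilean } (d\geq3) & 0 & \mathfrak s & \mathcal L\oplus I^{d+2} & I^{d+3}\\
\text{Carrollian } (d\geq2) & 0 & \mathcal O\oplus I^{d+1} & I^{d+2} & I^{d+3}
\end{array}
\end{equation}
Here $I^k$ is the space of invariant polynomials of degree $k/2$ on the gauge algebra, zero for odd $k$, and $\mathfrak s$ is the explicit algebra of vector fields \eqref{salg}. The spaces $\mathcal L$ and $\mathcal O$ consist of gauge-invariant densities, on spacetime and on space respectively, modulo trivial ones.

Section \ref{review} fixes the actions. Section \ref{general} sets up the cohomological tools, and Sections \ref{gal} and \ref{car} treat the Galilean and Carrollian theories. We conclude in Section \ref{concl}.

\section{Brief review of Non-Lorentzian Yang-Mills}\label{review}

The gauge algebra $\g$ is compact and simple, and the coupling is absorbed in the fields. Products of two adjoint fields are contracted with the invariant inner product. We write $x^\mu=(t,x^i)$ with $i=1,\dots,d$, and $D_\mu=\p_\mu+[a_\mu,\cdot\,]$, $E_i=F_{ti}$, $W_{ij}=F_{ij}$. The sign $\simeq$ means equality up to a total derivative.

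\subsection{Galilean Yang-Mills}

Take a $u$-independent gauge field $A_M=(A_u,A_t,A_i)=(\phi,a_t,a_i)$, with metric $\eta^{ut}=1$, $\eta^{ij}=\delta^{ij}$. The Lagrangian is \cite{BBIKM}
\begin{equation}\label{LG}
L_G=-\tfrac14F_{MN}F^{MN}=\tfrac12(D_t\phi)^2+D_i\phi\,E_i-\tfrac14W_{ij}W_{ij}.
\end{equation}
Its action splits as $S=S_2+S_3+S_4$ according to the number of fields.

We use complex plane waves with momentum $p=(0,\omega,k)$, so that $p^2=k^2$. These momenta form the hyperplane $\tau^\perp$, where $\tau=(0,1,0)$. The linearized equation for a polarization $e$ is
\begin{equation}
K(p)e=p^2e-(p\cdot e)\,p=0 .
\end{equation}
For $p^2\neq0$ its solutions are pure gauge. For null $p\neq0$ the solutions modulo gauge form the $d$-dimensional space $p^\perp/\C p$.

\subsection{Carrollian Yang-Mills}

\subsubsection*{Electric Action}
The Lagrangian $\frac12E_iE_i$ has the first-order form
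\begin{equation}
L_E=\pi_iE_i-\tfrac12\pi_i\pi_i .
\end{equation}
Adding the auxiliary field $\pi_i$ does not change the local BRST cohomology \cite{BBH1}.

\subsubsection*{Magnetic Action}
Here $\pi_i$ is a Lagrange multiplier, called $\xi_i$ in \cite{Islam}:
\begin{equation}
L_M=\pi_iE_i-\tfrac14W_{ij}W_{ij}.
\end{equation}
We also need the kinetic term common to both sectors, with its field equations:
\begin{equation}\label{L0}
L_0=\pi_iE_i,\qquad E_i=0,\quad D_t\pi_i=0,\quad D_i\pi_i=0 .
\end{equation}

\section{BRST Cohomology}

\subsection{Yang-Mills theory: general tools}\label{general}

The BRST transformations are
\begin{equation}
sa_\mu=D_\mu c,\qquad s\phi=[\phi,c],\qquad s\pi_i=[\pi_i,c],\qquad sc=-\tfrac12[c,c].
\end{equation}
As usual, each field has an antifield of ghost number $-1$, and $c$ has an antifield $c^*$ of ghost number $-2$. On antifields, $s$ is a gauge rotation plus the Koszul-Tate differential $\delta_{KT}$, which produces the field equations and the Noether identities. The antighost and auxiliary field of \cite{Islam} form contractible pairs, and gauge fixing is a canonical transformation. Neither affects the cohomology \cite{BBH}.

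Local forms are polynomials in $x^\mu$, $\dd x^\mu$, and the fields, ghosts, antifields and their derivatives. Let $\F$ be the space of $(d+1)$-forms modulo $\dd$-exact ones. The local BRST cohomology is $H^g=H^g(\F,s)$. Let $\F_0\subset\F$ consist of the functionals with coordinate-independent densities. In the rest of this subsection the Lagrangian is $L_G$ or $L_0$.

\subsubsection*{Three reductions}

(R1) A rigid gauge rotation equals the anticommutator of $s$ with $\p/\p c^a$. We may therefore restrict to $\g$-invariant functionals. These have no term linear in the fields.

(R2) Assign dimension $-1$ to $x^\mu$, $0$ to $c$, $1$ to $\p_\mu,a_\mu,\phi$, $2$ to $\pi,\pi^*$, $3$ to $a^*,\phi^*$ and $4$ to $c^*$. Then $s$ preserves the dimension of a density. Since $c$ is odd, each homogeneous part of $\F_0$ is finite-dimensional. Write $s=s_0+\dots$, where $s_0$ preserves the number of fields and the rest raises it. If the lowest term of a cocycle is $s_0$-exact, it can be removed by a coboundary, and this process terminates.

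(R3) The coordinate-independent densities with $r\geq1$ fields form a free module over the total derivatives, being a graded direct summand of a free module. After choosing generators, every $Q\in\F$ is uniquely $\sum_\alpha x^\alpha Q_\alpha$ with $Q_\alpha\in\F_0$. The operator $s$ acts on the $Q_\alpha$, up to terms of lower degree in $x$. So the top coefficients of a cocycle are cocycles of $\F_0$, and they can be removed if they are exact.

\subsubsection*{Counting in momentum space}

On functions linear in the fields, $s_0$ is a self-dual complex of free $\C[\omega,k]$-modules,
\begin{equation}
\K(p):\quad \C\longrightarrow V\longrightarrow V\longrightarrow\C\qquad\text{in degrees }-2,-1,0,1,
\end{equation}
tensored with $\g$. Here $V$ is the space of field components. The middle map is the linearized field equation, and the outer maps are the gauge generator and its transpose.

At a given $p$, the complex is exact unless $k^2=0$ (for $L_G$) or $\omega=0$ (for $L_0$). On that hypersurface its cohomology starts in degree $-1$ if $p\neq0$, and in degree $-2$ if $p=0$.

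The $r$-field part of $(\F_0,s_0)$, complexified, is the graded-symmetric part of
\begin{equation}
F_r=\K(p_1)\otimes\dots\otimes\K(p_r)\otimes\g^{\otimes r}\qquad\text{over}\qquad B_r=\C[p_1,\dots,p_r]/(\textstyle\sum_a p_a).
\end{equation}
We study it with a standard form of the Auslander-Buchsbaum formula \cite{FI}.

\begin{lemma}\label{depth}
Let $F$ be a bounded complex of finite free modules over a polynomial ring $B$. For a prime $\pp$ with residue field $\mathbb F$, let $\iota(\pp)$ be the lowest degree in which $F\otimes\mathbb F$ has cohomology, or $\infty$ if it has none. If $H^g(F)$ is the lowest non-zero cohomology and $\pp$ is an associated prime of it, then $g=\hgt\pp+\iota(\pp)$.
\end{lemma}
\begin{proof}
Over $B_\pp$, the lowest cohomology of $\mathrm{RHom}(\mathbb F,F_\pp)$ is $\mathrm{Hom}(\mathbb F,H^g(F)_\pp)\neq0$, in degree $g$. This complex is also $\mathrm{RHom}(\mathbb F,B_\pp)\otimes F_\pp$, which is $F\otimes\mathbb F$ shifted up by $\hgt\pp$.
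\end{proof}

For $\K$ itself, $\hgt\pp+\iota(\pp)\geq0$ for every $\pp$. Hence $\K$ has no cohomology in negative degree.

\subsubsection*{From conservation laws to all ghost numbers}

Let $I=\bigoplus_kI^k=\R[P_1,\dots,P_n]$ be the algebra of invariant polynomials, graded by the form degree of $P(F)$, with generators ordered by degree. Let $\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra on generators $\theta_r$ of degree $\deg P_r-1$. Since $\g$ is simple, $\deg\theta_r\geq3$. Define the truncated Weil complex
\begin{equation}
\W_N=(I/I^{>N})\otimes\Lambda,\qquad \theta_r\mapsto P_r .
\end{equation}
We write $\bar H$ for cohomology with the constants removed. Because $I\otimes\Lambda$ is acyclic, $\bar H^k(\W_N)=H^{k+1}(I^{>N}\otimes\Lambda)$. Therefore
\begin{equation}\label{weil}
\bar H^k(\W_N)=0\quad(k<N),\qquad \bar H^k(\W_N)=I^{k+1}\quad(N\leq k\leq N+2).
\end{equation}
In general $\bar H(\W_N)$ has the Vey basis \cite{Godbillon,DVTV}. It consists of the monomials $\theta_{r_1}\cdots\theta_{r_l}P_{s_1}\cdots P_{s_m}$ with $l\geq1$, $r_1<\dots<r_l$ and $r_1\leq s_1\leq\dots\leq s_m$, such that $N-\deg P_{r_1}<\sum_a\deg P_{s_a}\leq N$.

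Let $\Omega$ be the algebra of gauge-invariant local forms in the fields, modulo the field equations. The next two lemmas recast, in the form we need, the descent analysis of \cite{DVTV,Brandt,BBH}.

\begin{lemma}\label{model}
$H^g\cong\bar H^{g+d+1}(\Omega\otimes\Lambda)$, where the differential is $\dd$ on $\Omega$ and $\theta_r\mapsto P_r(F)$.
\end{lemma}
\begin{proof}
By the algebraic Poincar\'e lemma, $H^g$ is the reduced cohomology of $\tilde s=s+\dd$ in total degree $g+d+1$ \cite{BBH}. The symmetrized derivatives $\p_{(\mu_1}\cdots\p_{\mu_l}a_{\mu)}$ and their $\tilde s$-variations are contractible pairs \cite{Brandt}. What remains is generated by $\tilde c=c+a_\mu\dd x^\mu$ and by an algebra $\mathcal R$. The generators of $\mathcal R$ are $x$, $\dd x$, and the curvature, matter fields and antifields with their covariant derivatives.

The linear part of $\delta_{KT}$ on $\mathcal R$ has no cohomology in negative degree, because $\K$ has none. The filtration by number of fields is finite in each dimension, so the same holds for $\delta_{KT}$. We may thus replace $\mathcal R$ by its antifield-free quotient by the field equations.

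The result is a non-negatively graded $\g$-differential algebra with connection $\tilde c$, curvature $F$ and basic subalgebra $\Omega$. Chevalley's theorem \cite[Ch.~IX]{GHV} states that, for reductive $\g$, the invariant part of such an algebra has the cohomology of $\Omega\otimes\Lambda$, with $\theta_r$ mapped to the Chern-Simons form of $P_r$. By (R1) the invariant part carries all the cohomology.
\end{proof}

\begin{lemma}\label{split}
Let $\Omega$ be a differential algebra in degrees $0,\dots,N$, with $N\geq2$ and closed elements $P_r(F)$, and put $\mathcal H=H(\Omega\otimes\Lambda)$. Suppose that $\mathcal H^0=\R$, that $\mathcal H^k=0$ for $0<k<N-1$, and that every class in $\mathcal H^{N-1}$ has a representative in $\Omega$. Then
\begin{equation}
\mathcal H\cong H(\W_N)\oplus\big(\mathcal H^{N-1}\oplus H^N(\Omega)/I^N\big)\otimes\Lambda ,
\end{equation}
where the quotient is by the classes $P(F)$ with $P\in I^N$.
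\end{lemma}
\begin{proof}
Let $\mathcal C$ be the mapping cone of $I/I^{>N}\to\Omega$. There is an exact sequence
\[
H^q(\W_N)\to\mathcal H^q\to H^q(\mathcal C\otimes\Lambda)\to H^{q+1}(\W_N)\to\mathcal H^{q+1}.
\]
In the lowest degree $q$ with $H^q(\mathcal C)\neq0$, the middle term equals $H^q(\mathcal C)$. The hypotheses and \eqref{weil} then force $q\geq N-1$.

Every class of $H(\mathcal C)$ is represented by a closed element of $\Omega$. This is clear in degree $N$, and in degree $N-1$ if $I^N=0$. If $I^N\neq0$, then $N$ is even and $H^N(\W_N)=I^{N+1}=0$. So $\mathcal H^{N-1}\to H^{N-1}(\mathcal C)$ is onto, and the last hypothesis applies. In both cases this map is onto, and it is injective by \eqref{weil}. Also $H^N(\mathcal C)=H^N(\Omega)/I^N$.

A form $j$ of degree at least $N-1$ satisfies $jP_r(F)=0$. So if $j$ is closed, each $j\,\theta_{r_1}\cdots\theta_{r_l}$ is a cocycle of $\Omega\otimes\Lambda$. Filtering by the number of $\theta$'s gives $H(\mathcal C\otimes\Lambda)=H(\mathcal C)\otimes\Lambda$. All these classes lift to $\mathcal H$, so the sequence splits.
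\end{proof}

\subsection{Galilean Yang-Mills theory}\label{gal}

Let $\mathfrak s$ be the space of polynomial vector fields
\begin{equation}\label{salg}
\xi=f(t)\p_t+\big(h(t)x^i+\rho^{ij}x^j+b^i(t)\big)\p_i,\qquad \dot f=(4-d)h,\quad\ddot h=0,
\end{equation}
with $\rho$ constant and antisymmetric and $b$ arbitrary. These are the symmetries listed in \cite{LS}. For $d\neq4$ they form $(\mathfrak{sl}_2\oplus\mathfrak{so}(d))\ltimes\R^d[t]$.

Let $\mathcal L=H^{d+1}(\Omega)/I^{d+1}$. This is the space of gauge-invariant Lagrangians modulo field equations, divergences of invariant currents and characteristic classes.

\begin{theorem}\label{thG}
For Galilean Yang-Mills theory with $d\geq3$, we have $H^{-1}\cong\mathfrak s$. Every local conservation law is thus equivalent to the Noether current of an element of $\mathfrak s$. For every $g$,
\begin{equation}\label{resG}
H^g\cong\bar H^{g+d+1}(\W_{d+1})\oplus(\mathfrak s\otimes\Lambda^{g+1})\oplus(\mathcal L\otimes\Lambda^g).
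\end{equation}
\end{theorem}

The proof follows the plan of Coleman and Mandula \cite{CM}: first the symmetries that commute with translations, then the rest. The three-point vertex at complex momenta takes the place of the S-matrix.

\subsubsection*{The free theory}

We claim that $F_r$ has no cohomology in negative degree for $r\geq3$. For $r=2$ we claim that there is none below degree $-1$, and that $H^{-1}(F_2)$ injects into its localization at the prime $(k^2)$.

First consider $Z_q=\{k_1,\dots,k_q\in\C^d:\ \sum k_a=0,\ k_a^2=0\}$. For $q\geq3$ it has dimension at most $d(q-1)-q$, as one sees on three strata:
\begin{itemize}
\item A relation among the differentials of the $k_a^2$ requires $\lambda_ak_a$ to be independent of $a$. So the bound holds where no $k_a$ vanishes and the $k_a$ are not all parallel.
\item The parallel configurations have dimension $d+q-3$. This obeys the bound because $(d-2)(q-2)\geq1$.
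\item The configurations with some $k_a=0$ are copies of $Z_{q-1}$. They obey the bound by induction from $\dim Z_2=d-1$.
\end{itemize}

Now let $\pp$ be a prime of $B_r$ with $\iota(\pp)<\infty$. At its generic point all momenta are null. Suppose that $m$ of them vanish and $q=r-m$ do not, so that $q\neq1$ and $\iota=-2m-q$. Then
\begin{equation}
\hgt\pp+\iota(\pp)\geq
\begin{cases}
(d+1)m+q-2m-q=(d-1)m,& q\geq3,\\
(d+1)m+1-2m-2=(d-1)m-1,& q=2,\\
(d+1)(r-1)-2r=(d-1)(r-1)-2,& q=0.
\end{cases}
\end{equation}
For $d\geq3$ and $r\geq2$, the left side is negative only when $r=2$ and $\pp=(k^2)$, where it equals $-1$. Lemma \ref{depth} gives both claims. By (R1)--(R3),
\begin{equation}\label{vanG}
H^g(\F_0)=H^g=0\qquad(g\leq-2).
\end{equation}

An invariant quadratic $s_0$-cocycle of ghost number $-1$ has the form
\[
Q_2=\int A^{*M}\Sigma_M{}^N(\p)A_N+(c^*c\text{ terms}).
\]
The polynomial matrix $\Sigma(p)$ acts as the identity on $\g$, because $\g$ is simple. It is a symmetry of $S_2$, so it preserves solutions and pure gauge modes. For null $p\neq0$ it therefore induces a map $\sigma(p)$ on $p^\perp/\C p$, which we call the symbol.

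\emph{The symbol vanishes if and only if $Q_2$ is $s_0$-exact.} Indeed, by self-duality $H^{-1}(F_2)$ is the space of chain maps $\K\to\K$ modulo homotopy, apart from the colour factor. Multiplication by $k^2$ is null-homotopic, through the maps $p$, $\eta$ and $p\,\cdot$. So the localization of $\K$ at $(k^2)$ is a free resolution of the dual of $p^\perp/\C p$ over the function field of the cone. A chain map of this resolution is null-homotopic exactly when its symbol vanishes. The injectivity proved above finishes the argument.

We also need the following fact: \emph{a constant matrix $\Sigma$ that leaves $S_2$ invariant is zero.} The condition is $K\Sigma+\Sigma^TK=0$. Applied to $p$, it gives $\Sigma p\propto p$ for all non-null $p\in\tau^\perp$. Hence $\Sigma e=\gamma e+(\tau\cdot e)y$ for some number $\gamma$ and vector $y$. Restricting the condition to $\tau^\perp\times\tau^\perp$ gives $\gamma=0$. Then $K(p)y=0$ for all $p$, so $y=0$.

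\subsubsection*{The cubic vertex}

We now show that
\begin{equation}\label{CMres}
H^{-1}(\F_0)\ \text{has the basis}\ \ T_\mu=\int A^{*M}F_{\mu M}.
\end{equation}
The $T_\mu$ generate translations. They have dimension $5$ and symbols $p_\mu\mathbf 1$, so they are independent.

Let $Q=Q_2+Q_3+\dots$ be an invariant cocycle of definite dimension. Then $\Sigma$ is homogeneous of some degree $l$. If $l=0$ it vanishes, so assume $l\geq1$.

The antifield-free part of $sQ=0$ says that $S$ is invariant. At cubic order it says that $\delta_\Sigma S_3$ vanishes on the linearized equations. Evaluate this on three plane waves with $\sum p_a=0$. On them $S_3$ is a non-zero multiple of the structure constants times
\begin{equation}
\mathcal A=(e_1\cdot e_2)(e_3\cdot p_1)+(e_2\cdot e_3)(e_1\cdot p_2)+(e_3\cdot e_1)(e_2\cdot p_3),
\end{equation}
which depends only on $e_a$ modulo $p_a$. Thus
\begin{equation}\label{ward}
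\mathcal A(\sigma(p_1)e_1,e_2,e_3)+\mathcal A(e_1,\sigma(p_2)e_2,e_3)+\mathcal A(e_1,e_2,\sigma(p_3)e_3)=0 .
\end{equation}

Fix null spatial vectors $\kappa,\bar\kappa$ with $\kappa\cdot\bar\kappa=1$. Let $e_I$, $I=1,\dots,d-2$, be an orthonormal basis of their orthogonal complement in $\C^d$, and let $\bar\tau=(1,0,0)$. Take all three momenta in the null plane $p=\alpha\kappa+\omega\tau$. For $\alpha\neq0$, a basis of $p^\perp/\C p$ is
\begin{equation}
e_+=\omega\bar\kappa-\alpha\bar\tau,\qquad e_I,\qquad e_-=-\tau/\alpha .
\end{equation}
Put $X=\alpha_1\omega_2-\alpha_2\omega_1$. Then $e_+(p_a)\cdot p_{a+1}=-X$ and $e_+(p_a)\cdot e_-(p_b)=\alpha_a/\alpha_b$. Up to permutations of the legs, the only non-zero amplitudes are therefore
\begin{equation}
\mathcal A(+,+,-)=X,\qquad\mathcal A(I,J,+)=-X\delta_{IJ}.
\end{equation}

Write $\sigma e_x=\sum_y\sigma_{yx}e_y$. The entry $\sigma_{yx}$ is rational in $(\alpha,\omega)$ and homogeneous of degree $l+|x|-|y|$, where $|{\pm}|=\pm1$ and $|I|=0$. The following components of \eqref{ward} suffice, with no sum on $I$:
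\begin{align*}
(-,I,I):&\quad\sigma_{+-}(p_1)=0,\\
(-,+,I):&\quad\sigma_{I-}(p_1)=\sigma_{+I}(p_3),\\
(I,I,I):&\quad\sigma_{+I}(p_1)+\sigma_{+I}(p_2)+\sigma_{+I}(p_3)=0,\\
(+,+,I):&\quad\sigma_{I+}(p_1)+\sigma_{I+}(p_2)-\sigma_{-I}(p_3)=0,\\
(+,+,+):&\quad\sigma_{-+}(p_1)+\sigma_{-+}(p_2)+\sigma_{-+}(p_3)=0,\\
(+,+,-):&\quad\sigma_{++}(p_1)+\sigma_{++}(p_2)+\sigma_{--}(p_3)=0,\\
(I,J,+):&\quad\sigma_{JI}(p_1)+\sigma_{IJ}(p_2)+\delta_{IJ}\sigma_{++}(p_3)=0 .
\end{align*}
If $G_1(p_1)+G_2(p_2)+G_3(-p_1-p_2)=0$, differentiation shows that the $G_a$ are affine with a common linear part. We apply this line by line.
\begin{itemize}
\item The second line makes $\sigma_{I-}=\sigma_{+I}$ a constant, and the third makes it zero.
\item The entries in the fourth and fifth lines have degree at least $2$, so they vanish.
\item The last two lines give $\sigma=\lambda\mathbf 1$, with $\lambda=0$ unless $l=1$.
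\end{itemize}

Every null $p$ with $k\neq0$ lies in one of these planes. So $\sigma=\lambda(p)\mathbf 1$ for a rational function $\lambda$ on the cone $k^2=0$. This function is a root of the characteristic polynomial of $\Sigma(p)$. The cone is normal for $d\geq3$, so $\lambda$ is a polynomial, and hence $\lambda=\lambda^\mu p_\mu$.

Now $Q-\lambda^\mu T_\mu$ has zero symbol, so its quadratic part can be removed. The higher parts can be removed because $H^{-1}(F_r)=0$ for $r\geq3$. This proves \eqref{CMres}.

\subsubsection*{Coordinate-dependent symmetries}

Let $Q\in\F$ be a cocycle of ghost number $-1$ and dimension $5-l$. Its coefficients of degree $m$ in $x$ have dimension $5-l+m$. By (R3) and \eqref{CMres}, $Q$ is exact if $l<0$. Otherwise it is cohomologous to
\[
\xi^\mu(x)T_\mu+\text{terms of lower degree in }x,
\]
with $\xi$ homogeneous of degree $l$, and it is exact if $\xi=0$.

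The class of $Q$ determines $\xi$. To see this, apply $l$ explicit derivatives $\p/\p x^\mu$, which commute with $s$, and note that $H^{-1}(\F_0)\to H^{-1}$ is injective by (R3) and \eqref{vanG}. So $H^{-1}$ is isomorphic to a graded space $\mathfrak v$ of polynomial vector fields, which is closed under differentiation. We must show that $\mathfrak v=\mathfrak s$.

We use the following test. Let $\xi\in\mathfrak v$ have degree $l\geq1$. Let $Y=\int A^{*M}\delta A_M$ be gauge invariant, of dimension $5-l$, with leading term $\xi^\mu T_\mu$. Suppose that $sY=\pm\delta S$ is coordinate independent. \emph{Then $\delta S\in s\F_0$.}

To prove this, subtract from $Y$ the cocycle $Q$ belonging to $\xi$. The remaining coefficients of positive degree in $x$ are successively closed and have dimension different from $5$. They can therefore be removed, which leaves an element of $\F_0$. By (R1), it follows in particular that the quadratic part of $\delta S$ vanishes on pairs of plane waves $(p,e)$, $(-p,e')$.

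\medskip

\emph{Degree one.} Take $\delta A_M=\xi^\mu F_{\mu M}$ with $\xi$ linear. Then
\[
\delta L_G\simeq-\p_\nu\xi^\mu F_{\mu N}F^{\nu N}-\p_\mu\xi^\mu L_G .
\]
On plane waves this is proportional to $(e\cdot e')(\p_i\xi^t\,\omega k_i+\p_i\xi_j\,k_ik_j)$. It vanishes on the cone only if
\begin{equation}\label{ckv}
\xi^t=f(t),\qquad\p_i\xi_j+\p_j\xi_i=2h\,\delta_{ij}.
\end{equation}
Since $\mathfrak v$ is closed under differentiation, a constant-coefficient condition found in the lowest degree holds for all $\xi\in\mathfrak v$.

For any $\xi$ obeying \eqref{ckv}, with $h=h(t,x)$, put $w=2h-\dot f$ and
\begin{equation}\label{transf}
\delta\phi=\xi^\mu D_\mu\phi+w\phi,\qquad\delta a_t=\xi^\mu F_{\mu t},\qquad\delta a_i=\xi^\mu F_{\mu i}-\dot\xi_i\phi .
\end{equation}
With $\delta'=\delta-\xi^\mu D_\mu$, the Bianchi identity gives
\begin{align*}
\delta'D_t\phi&=(\dot f+w)D_t\phi+\dot\xi_iD_i\phi+\dot w\phi,\\
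\delta'D_i\phi&=\p_i\xi_jD_j\phi+wD_i\phi+\p_iw\,\phi,\\
\delta'E_i&=\dot fE_i+\p_i\xi_jE_j+\dot\xi_jW_{ji}-\dot\xi_iD_t\phi-\ddot\xi_i\phi,\\
\delta'W_{ij}&=\p_i\xi_kW_{kj}-\dot\xi_jD_i\phi-\p_i\dot\xi_j\,\phi-(i\leftrightarrow j).
\end{align*}
Inserting these in \eqref{LG}, we find, up to the divergence of a gauge-invariant current,
\begin{equation}\label{dL}
\delta L_G\simeq\big[(4-d)h-\dot f\big]L_G+\tfrac12(d\,\ddot h-\ddot w)\phi^2+\p_iw\,\phi E_i+\p_i\dot\xi_j\,\phi W_{ij}.
\end{equation}
The right side vanishes for $\xi\in\mathfrak s$. So $\mathfrak s\subset\mathfrak v$, and the corresponding Noether currents are gauge invariant.

For linear $\xi$ only the first term of \eqref{dL} survives. But $S\notin s\F_0$. By dimension, an invariant primitive would be $\int(A^*\Sigma A+\gamma c^*c)$ with $\Sigma$ constant and $\delta_\Sigma S=S$. Then $\Sigma-\frac12$ would leave $S_2$ invariant, so $\Sigma=\frac12$ and $\delta_\Sigma S_3=\frac32S_3\neq S_3$. Hence $\dot f=(4-d)h$ throughout $\mathfrak v$, and $w=(d-2)h$.

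\medskip

\emph{Degree two.} Only the last two terms of \eqref{dL} survive. On the pair $(p,e_+)$, $(-p,e_I)$ they give
\[
\alpha\big[(d-2)\,\omega\,\p_ih\,(e_I)_i+(\p_i\dot\xi_j-\p_j\dot\xi_i)\,k_i(e_I)_j\big].
\]
As the frame varies, the $e_I$ span $\C^d$ and the $k\wedge e_I$ span all bivectors, since both representations of $O(d)$ are irreducible. So $\p_ih=0$ and $\p_i\dot\xi_j=\p_j\dot\xi_i$ throughout $\mathfrak v$. Thus $\xi$ has the form \eqref{salg}, with $h(t)$ still arbitrary.

\medskip

\emph{Degree three.} Now \eqref{dL} reduces to $\ddot h\,\phi^2$, with $\ddot h$ constant. On the pair $(p,e_+(p))$, $(-p,e_+(p))$ it gives $2\ddot h\alpha^2$. So $\ddot h=0$ throughout $\mathfrak v$, and $\mathfrak v=\mathfrak s$.

\medskip

By \eqref{vanG} and the gauge invariance of the Noether currents, Lemma \ref{split} applies with $N=d+1$. Together with Lemma \ref{model} it gives \eqref{resG}. This completes the proof of Theorem \ref{thG}.

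For $d=3$, it follows that the generators $t^{m+1}\p_t+(m+1)t^mx^i\p_i$, $m\geq2$, of the infinite Galilean conformal algebra cannot be made into symmetries of the action by any local correction.

\subsection{Carrollian Yang-Mills theory}\label{car}

Let $\Omega_{sp}$ be the algebra of gauge-invariant local forms on space built from $a_i$ and $\pi_i$, modulo the Gauss law $D_i\pi_i=0$. Put $\mathcal O=H^d(\Omega_{sp})/I^d$. This is the space of gauge-invariant spatial densities modulo the Gauss law, divergences of invariant currents and characteristic classes.

\begin{theorem}\label{thC}
For $d\geq2$, the theories $L_E$, $L_M$ and $L_0$ are related by invertible, local, gauge-covariant changes of variables that are polynomial in $t$. For each of them and for every $g$,
\begin{equation}\label{resC}
H^g\cong\bar H^{g+d+1}(\W_d)\oplus(\mathcal O\otimes\Lambda^{g+1}).
\end{equation}
\end{theorem}

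The idea is to take the initial data as variables, as in Hamilton-Jacobi theory. For Carrollian dynamics this transformation turns out to be local.

\subsubsection*{Electric Sector}

Put $a_i=a_i'+t\pi_i$, leaving $a_t$ and $\pi_i$ unchanged. Since $\pi_i$ is covariant, $a'$ is a connection, and $E_i=E_i'+\pi_i+tD_t\pi_i$. Hence
\begin{equation}\label{mapE}
L_E=\pi_iE_i'+\p_t\big(\tfrac t2\pi_i\pi_i\big)\simeq L_0(a',\pi).
\end{equation}

\subsubsection*{Magnetic Sector}

The Bianchi identity gives $\p_t(\frac14W_{ij}W_{ij})=W_{ij}D_iE_j$. So $-\frac14W_{ij}W_{ij}\simeq tW_{ij}D_iE_j\simeq-t(D_iW_{ij})E_j$, and
\begin{equation}\label{mapM}
L_M\simeq L_0(a,\pi'),\qquad\pi_j'=\pi_j-tD_iW_{ij}.
\end{equation}
Both maps have local polynomial inverses and commute with gauge transformations. Their canonical lifts to the antifields are therefore isomorphisms of the BRST complexes. It remains to treat $L_0$.

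\subsubsection*{Cohomology of both sectors}

Let $\pp$ be a prime of $B_r$, $r\geq2$, with $\iota(\pp)<\infty$. All frequencies $\omega_a$ vanish at its generic point. If $m$ of the momenta vanish there, then $\iota\geq-r-m$, and
\begin{equation}
\hgt\pp+\iota(\pp)\geq
\begin{cases}
(r-1)+dm-r-m=(d-1)m-1,& m<r,\\
(d+1)(r-1)-2r=(d-1)(r-1)-2,& m=r.
\end{cases}
\end{equation}
Both bounds are at least $-1$. By Lemma \ref{depth} and (R1)--(R3), $H^g=0$ for $g\leq-2$.

On the equations \eqref{L0}, $D_t$ commutes with $D_i$ and annihilates $W_{ij}$ and $\pi_i$. Every covariant generator containing $E_i$ or $D_t$ therefore vanishes. The only relations left are the Gauss law and its spatial derivatives. Indeed, setting $a_t$ and all time derivatives to zero maps the ideal of \eqref{L0} into the ideal of the Gauss law. Thus
\[
\Omega=\R[t,\dd t]\otimes\Omega_{sp}
\]
as differential algebras, and the forms $P_r(F)$ lie in $\Omega_{sp}$. (For a similar reduction in AKSZ models, see \cite{BG}.)

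The factor $\R[t,\dd t]$ is acyclic, so Lemma \ref{model} gives $H^g\cong\bar H^{g+d+1}(\Omega_{sp}\otimes\Lambda)$. We have just shown that this cohomology vanishes in degrees $1,\dots,d-1$. Lemma \ref{split} with $N=d$ now gives \eqref{resC}, which proves Theorem \ref{thC}. The table \eqref{table} follows from \eqref{resG}, \eqref{resC} and \eqref{weil}.

\subsubsection*{Consequences}

\emph{Conserved charges.} Every charge is the spatial integral of an invariant density plus, for odd $d$, a Chern-Simons form. It is evaluated on
\[
(a_i-tE_i,\ E_i)\quad\text{(electric)},\qquad(a_i,\ \pi_j-tD_iW_{ij})\quad\text{(magnetic)}.
\]
For $d=3$ the Chern-Simons charge is $\int\operatorname{tr}(a\,\dd a+\frac23a^3)$ in the magnetic sector, and the same functional of $a-tE$ in the electric sector. It spans the summand $I^4$ of $H^{-1}$, which is complementary to the classes coming from $\Omega$. So its current cannot be made gauge invariant. This exceptional type of current is discussed in \cite{BBH}. By Theorem \ref{thG} it does not occur in the Galilean theory.

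\emph{Deformations.} For odd $d$ we have $H^0=0$, so every formal local deformation can be undone by a local redefinition of fields and antifields. For even $d$ the only non-trivial first-order deformations are Chern-Simons terms.

The redefinitions may depend on $t$. If this is forbidden, one needs the cohomology $H_{st}$ of the $t$-independent functionals. These form the kernel of the surjection $\p/\p t:\F\to\F$, taken in the original variables. For odd $d$ the long exact sequence gives
\begin{equation}
H^0_{st}\cong H^{-1}/\p_tH^{-1}.
\end{equation}

\emph{Anomalies.} The classes $I^{d+3}$ are represented by the usual descent of $P(F)$. In the electric sector one may use either $a$ or $a-t\pi$. The two cocycles differ by a coboundary and a transgression form of degree $d+2$, which vanishes. For $d=3$ and $\g=\mathfrak{su}(n)$, the only candidate in any of the three theories is
\begin{equation}
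\int\operatorname{tr}\,c\,\dd\big(a\,\dd a+\tfrac12a^3\big).
\end{equation}
It is non-trivial exactly when $n\geq3$.

\section{Conclusions and Discussion}\label{concl}

We have computed the local cohomology of the BRST operators of \cite{Islam} in all ghost numbers. The Galilean and Carrollian theories have the same candidate gauge anomalies, but they differ sharply at ghost numbers $-1$ and $0$. The Galilean theory has only its geometric conservation laws, and its counterterms are the invariant Lagrangians and Chern-Simons terms. In the Carrollian theories every invariant functional of the initial data is conserved, and all invariant Lagrangians are cohomologically trivial.

The maps \eqref{mapE} and \eqref{mapM} give a gauge-independent counterpart of the simplifications found in \cite{Martin}. They do not commute with time translations, and the electric map changes the connection. They therefore do not identify the Hamiltonians or the Wilson loops of the two sectors.

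Our results concern polynomial local functionals. We have not computed the cohomology on a space of states, or the coefficient of any anomaly. The Galilean theory in $d=2$ also remains open. There the cone $k^2=0$ is reducible, and the dimension bound on $Z_q$ fails.

\end{document}
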